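\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{gproblem}{Problem (Gneiting's extremal problems)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[The Tur\'an and Curvature Problems on Spheres]{Locally Supported Positive Definite Functions on Spheres:\\The Tur\'an and Curvature Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

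\begin{document}

\begin{abstract}
Gneiting asked for the largest integral, and for the least curvature at the origin, of a normalized isotropic positive definite function supported in a spherical cap of radius $c$. The Euclidean versions are solved by self-convolutions on a ball of half the radius. We prove that on $\Sph^d$, $d\ge2$, these candidates fail for every $c<\pi$, except in the curvature problem on $\Sph^3$ when $2\pi/c$ is an integer. We show that both problems are solved by infinite products vanishing at pairs of consecutive eigenvalues, and we find both constants to second order as $c\to0$. For the hemisphere of $\Sph^2$ we obtain them in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite function with small support cannot stay close to its maximum for long. Two classical extremal problems measure this restriction, one through the integral of the function and the other through its second derivative at the origin; see \cite{EGR,KR,Siegel}. On the sphere the second problem arises in atmospheric data assimilation, where estimated covariances are multiplied by a locally supported correlation function that should disturb short distances as little as possible \cite{GC,Gneiting}.

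Let $\Psi_d$ be the class of continuous $\psi:[0,\pi]\to\R$ with $\psi(0)=1$ for which $\psi(\arccos(\xi\cdot\eta))$ is a positive definite kernel on $\Sph^d$. For $0<c\le\pi$, let $\Psi_d^c$ consist of those members that vanish on $[c,\pi]$. We regard a function of $t\in[0,\pi]$ as a function of the distance from a fixed pole. Let $\sigma$ be the uniform probability measure on $\Sph^d$ and $B_r$ the cap of radius $r$ about the pole. The list of open problems accompanying \cite{Gneiting} contains the following two.

\begin{gproblem}
Find
$$
 \mathrm{(T)}\quad T_d(c):=\sup_{\psi\in\Psi_d^c}\int_{\Sph^d}\psi\dd\sigma,
 \qquad\qquad
 \mathrm{(K)}\quad K_d(c):=\inf_{\psi\in\Psi_d^c}\bigl(-\psi''(0)\bigr).
$$
\end{gproblem}
Here $-\psi''(0):=\lim_{t\to0}2(1-\psi(t))/t^2\in[0,\infty]$. Problem (T) is known as the spherical Tur\'an problem. At $c=\pi$ the only constraint is $\psi(\pi)=0$, and Schoenberg's expansion shows at once that both constants equal $1/2$, with extremal function $(1+\cos t)/2$. We assume $c<\pi$ from now on.

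The Euclidean problems are completely solved. The integral bound below is due to Siegel \cite{Siegel}, with later proofs by Gorbachev \cite{Gorbachev} and by Kolountzakis and R\'ev\'esz \cite{KR}. For the curvature bound see Ehm, Gneiting, and Richards \cite{EGR}. We write $j_{\alpha,k}$ for the $k$th positive zero of the Bessel function $J_\alpha$.

\begin{theorem}[Euclidean spaces]\label{thm:euclid}
Let $\phi(|x|)$ be continuous and positive definite on $\R^d$, with $\phi(0)=1$ and $\phi=0$ on $[c,\infty)$. Its integral is at most the volume of the ball of radius $c/2$, and $-\phi''(0)\ge4j_{d/2-1,1}^2/(dc^2)$. The bounds are attained by the normalized self-convolutions of the indicator and of the first Dirichlet eigenfunction of that ball, respectively.
\end{theorem}

The indicator also solves the Tur\'an problem in hyperbolic space \cite{GI2018}. On the circle it does so when $2\pi/c$ is an integer \cite{Stechkin}; the other radii on the circle were treated by Ivanov, Gorbachev, and Rudomazina \cite{IGR} and by Ivanov \cite{Ivanov}. Much less is known for $d\ge2$. Ziegel \cite{Ziegel} studied convolution roots and self-convolutions of caps. Arafat, Gregori, and Porcu \cite{AGP} gave lower bounds for $K_d(c)$ when $c$ is large. Berdysheva, Farkas, Ga\'al, Ramabulana, and R\'ev\'esz \cite{BFGRR}, motivated in part by (T), recently developed a duality theory on compact Gelfand pairs. We know of no earlier evaluation of either constant with $d\ge2$ and $c<\pi$.

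Let $\Lambda_d(r)$ be the first Dirichlet eigenvalue of $B_r$. The constructions in Theorem~\ref{thm:euclid} make sense on the sphere and give
\begin{equation}\label{eq:cap}
 T_d(c)\ge\sigma(B_{c/2}),\qquad K_d(c)\le\frac{\Lambda_d(c/2)}d.
\end{equation}
By the Cauchy--Schwarz inequality and Rayleigh's principle, no self-convolution of a real function supported in $B_{c/2}$ does better. The first question is therefore this one.

\begin{problem}[Caps]\label{prob:cap}
Let $d\ge2$ and $0<c<\pi$. Does equality hold in \eqref{eq:cap}?
\end{problem}

We begin with the hemisphere of $\Sph^2$, where both constants can be computed.

\begin{theorem}\label{thm:d2}
With $\gamma:=\Gamma(1/4)^4/(8\pi^2)$,
$$
 T_2\Bigl(\frac\pi2\Bigr)=\frac1{2(1+\gamma)}=0.1568\ldots,
 \qquad
 K_2\Bigl(\frac\pi2\Bigr)=3+\frac{3\gamma}{3+\gamma}=4.2653\ldots.
$$
\end{theorem}

The corresponding values in \eqref{eq:cap} are approximately $0.1464$ and $4.52$. The next theorem answers Problem~\ref{prob:cap} in all cases.

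\begin{theorem}\label{thm:caps}
Let $d\ge2$ and $0<c<\pi$. Then $T_d(c)>\sigma(B_{c/2})$. Moreover $K_d(c)<\Lambda_d(c/2)/d$, unless $d=3$ and $q:=2\pi/c$ is an integer. In that case $K_3(c)=\Lambda_3(c/2)/3=(q^2-1)/3$.
\end{theorem}

To describe what replaces the caps, let $\lambda_n:=n(n+d-1)$ be the eigenvalues of $-\Delta$ on $\Sph^d$. Let $N_n$ be their multiplicities, and let $R_n$ be the associated Gegenbauer polynomials, with $R_n(1)=1$. Denote by $\mathcal S_c$ the set of sequences $\mathbf n=(n_k)_{k\ge1}$ of positive integers with $n_{k+1}\ge n_k+2$ and $n_k/k\to2\pi/c$, and put
$$
 \Omega_{\mathbf n}(\lambda):=\prod_{k=1}^\infty
 \Bigl(1-\frac\lambda{\lambda_{n_k}}\Bigr)\Bigl(1-\frac\lambda{\lambda_{n_k+1}}\Bigr).
$$

\begin{theorem}\label{thm:product}
For $d\ge2$ and $0<c<\pi$,
$$
 \frac1{T_d(c)}=\min_{\mathbf n\in\mathcal S_c}\sum_{n\ge0}N_n\Omega_{\mathbf n}(\lambda_n),
 \qquad
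 K_d(c)=\frac1d\min_{\mathbf n\in\mathcal S_c}
 \frac{\sum_{n\ge0}\lambda_nN_n\Omega_{\mathbf n}(\lambda_n)}{\sum_{n\ge0}N_n\Omega_{\mathbf n}(\lambda_n)},
$$
where sequences giving a divergent series are discarded. In each problem a minimizing sequence yields an extremal function, namely the normalized multiple of $\sum_nN_n\Omega_{\mathbf n}(\lambda_n)R_n(\cos t)$.
\end{theorem}

For small caps we can locate the integers $n_k$ and evaluate the gain over \eqref{eq:cap}. Put $\rho:=(d-1)/2$ and $\langle u\rangle:=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part of $u$. For $k\ge1$ define
\begin{equation}\label{eq:zk}
\begin{aligned}
 \text{in (T):}&\quad z_0:=0,&& z_k:=j_{d/2,k},&& \beta_k:=2d/z_k^2;\\
 \text{in (K):}&\quad z_0:=j_{d/2-1,1},&& z_k:=j_{d/2-1,k+1},&& \beta_k:=4z_0^2/(z_k^2-z_0^2).
\end{aligned}
\end{equation}
Let $G_{\mathrm T}(c)$ and $G_{\mathrm K}(c)$ denote the sum $\sum_{k\ge1}\beta_k\langle2z_k/c-\rho\rangle$ in the two cases.

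\begin{theorem}\label{thm:small}
Fix $d\ge2$. As $c\to0^+$,
$$
 T_d(c)=\sigma(B_{c/2})\Bigl(1+\frac{c^2}4G_{\mathrm T}(c)+o(c^2)\Bigr),
 \qquad
 K_d(c)=\frac{\Lambda_d(c/2)-G_{\mathrm K}(c)}d+o(1).
$$
Given $k\ge1$ and $\delta>0$, every minimizing sequence has $n_k=\lfloor2z_k/c-\rho\rfloor$ whenever $c$ is small enough and $\langle2z_k/c-\rho\rangle\ge\delta$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:d2} one can take $n_k=4k$ for (T) and $n_k=4k+2$ for (K). We do not have a closed formula for a minimizing sequence at arbitrary $d$ and $c$. In that generality the value is given only by the discrete minimum in Theorem~\ref{thm:product}.
\end{remark}

The form of the construction in Subsection~\ref{sub:filter} follows Ge's solution \cite{Ge} of another problem of Gneiting, on the transfer of positive definiteness from $\R^d$ to $\Sph^d$; see also Huang and Zhang \cite{HZ}. A polynomial in the Laplacian reshapes the transform of a function without enlarging its support. Ge combines this fact with an autocorrelation to exploit a mismatch between Euclidean and spherical positivity at arbitrarily small scales. Here the mismatch is between the spectrum of the sphere and that of a cap. We apply to an autocorrelation a polynomial that is nonnegative on the first spectrum and negative at a point of the second. Dividing by such polynomials then reveals the extremal functions.

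Two further ingredients have precedents. Splitting a double zero into neighboring lattice points is familiar from discrete moment problems \cite{KS} and from the circle \cite{IGR,Ivanov}. The quadrature formula of Lemma~\ref{lem:quad} is a version for the sphere of those of Gorbachev and Ivanov \cite{GI2015}.

Section~2 restates the problems in terms of entire functions and proves the quadrature formula. Theorem~\ref{thm:d2} is proved in Section~3, Theorems~\ref{thm:caps} and~\ref{thm:product} in Section~4, and Theorem~\ref{thm:small} in Section~5. Section~6 draws two consequences.

We always put $r:=c/2$ and $x_n:=n+\rho$. The spectral variables $x$ and $\lambda$ are tied by $\lambda=x^2-\rho^2$, so that even entire functions of $x$ are entire functions of $\lambda$. Exponential type refers to the variable $x$. Unless stated otherwise, constants $C$ depend only on $d$.

\section{Preliminaries and auxiliary lemmas}

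\subsection{Spherical expansions}
By Schoenberg's theorem \cite{Schoenberg}, $\psi\in\Psi_d$ if and only if $\psi(t)=\sum_na_nR_n(\cos t)$ with $a_n\ge0$ and $\sum_na_n=1$. The quotient $2(1-R_n(\cos t))/t^2$ lies in $[0,\lambda_n/d]$ and tends to $\lambda_n/d$ as $t\to0$. Hence
\begin{equation}\label{eq:objectives}
 \int\psi\dd\sigma=a_0,\qquad-\psi''(0)=\frac1d\sum_n\lambda_na_n.
\end{equation}
The multiplicities are $N_n=\|R_n\|_{L^2(\sigma)}^{-2}=P(x_n)$, where
$$
 P(x):=\frac{2x}{(d-1)!}\prod_{i=1}^{d-2}(x-\rho+i).
$$
This polynomial satisfies $P(-x)=(-1)^{d-1}P(x)$ and vanishes at the points of $\rho+\Z$ in $(-\rho,\rho)$.

For complex $x$, let $\varphi_x=\varphi_x^{(d)}$ be the regular solution of $\varphi''+(d-1)\cot t\,\varphi'+\lambda\varphi=0$ with $\varphi_x(0)=1$. Then $\varphi_{x_n}(t)=R_n(\cos t)$. The Mehler--Dirichlet integral \cite[Section~14.12]{DLMF} and the usual differentiation formula read, for $0<t<\pi$,
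\begin{equation}\label{eq:mehler}
 \varphi_x(t)=\frac{C_d}{(\sin t)^{d-2}}\int_0^t(\cos s-\cos t)^{\rho-1}\cos(xs)\dd s,
 \qquad
 \varphi_x'(t)=-\frac\lambda d\sin t\,\varphi_x^{(d+2)}(t).
\end{equation}
For integrable $u$ supported in $[0,c]$, put $\wh u(x):=\int u\varphi_x\dd\sigma$. If $u,v\in L^2$ are supported in $[0,r]$, their spherical convolution $u*v$ is continuous, vanishes on $[c,\pi]$, and equals $\sum_nN_n\wh u(x_n)\wh v(x_n)R_n(\cos t)$. In particular $(u*v)(0)=\int uv\dd\sigma$.

\subsection{Functions of exponential type}
We use three classical facts about an entire function $f$ of exponential type at most $\tau$; see \cite[Chapters 6, 8--10]{Boas}.
\begin{enumerate}
\item[(E1)] If $f\in L^1(\R)$, its Fourier transform vanishes outside $(-\tau,\tau)$, and Poisson summation holds on every arithmetic progression. Also $f(x)=o(e^{\tau|\Ima x|})$ as $|x|\to\infty$.
\item[(E2)] If $\tau<\pi$ and $f$ is absolutely summable on a translate of $\Z$, then $f\in L^1(\R)$. If it vanishes on that translate, then $f=0$.
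\item[(E3)] If $f\ne0$ is even, bounded on $\R$, of type exactly $\tau$, and has only real zeros, then it has $\tau R/\pi+o(R)$ zeros in $[0,R]$.
\end{enumerate}
Let $\E_c$ be the space of even entire functions $H$ of type at most $c$, real on $\R$, with $\sum_nN_n|H(x_n)|<\infty$. Put $L(H):=\sum_nN_nH(x_n)$. By (E2), each $H\in\E_c$ satisfies $PH\in L^1(\R)$ and is determined by the values $H(x_n)$.

\begin{lemma}[Support]\label{lem:PW}
Let $(a_n)$ be real and absolutely summable. Then $\psi=\sum_na_nR_n(\cos t)$ vanishes on $[c,\pi]$ if and only if $a_n=N_nH(x_n)$ for some $H\in\E_c$.
\end{lemma}

\begin{proof}
If $\psi$ vanishes on $[c,\pi]$, take $H=\wh\psi$, which has type at most $c$ by \eqref{eq:mehler}.

Conversely, let $H\in\E_c$ and $0\le s\le\pi-c$. The function $P(x)H(x)\cos(sx)$ is integrable and has type at most $\pi$. Its Fourier transform thus vanishes at the odd multiples of $\pi$. Poisson summation and the symmetry of $P$ give
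$$
 0=\sum_{n\in\Z}(-1)^nP(x_n)H(x_n)\cos(sx_n)=2\sum_{n\ge0}(-1)^na_n\cos(sx_n).
$$
For $c\le t<\pi$ we have $R_n(\cos t)=(-1)^n\varphi_{x_n}(\pi-t)$. Integrating the last identity against the kernel in \eqref{eq:mehler} shows that $\psi(t)=0$.
\end{proof}

Thus $\Psi_d^c$ corresponds to the set of $H\in\E_c$ with $H(x_n)\ge0$ for all $n\ge0$ and $L(H)=1$.

For uniform estimates we pass to $h(s):=H(s/r)$, which has type at most $2$. Put $\|h\|_{(p)}:=\int_\R|h(s)|(1+|s|)^p\dd s$. An integrable $h$ of type at most $2$ equals its convolution with a fixed Schwartz function whose Fourier transform is $1$ on $[-2,2]$. Differentiating this identity gives, for $p\ge0$,
\begin{equation}\label{eq:sampling}
 \sum_{i\in\Z}(1+|i|)^p\sup_{|s-i|\le3}\bigl(|h(s)|+|h'(s)|+|h''(s)|\bigr)\le C_p\|h\|_{(p)}.
\end{equation}

\subsection{The spectrum of a cap}
We impose the Neumann condition on $B_r$ when treating (T), and the Dirichlet condition when treating (K). Let $\mu_0<\mu_1<\cdots$ be the eigenvalues of $-\Delta$ on zonal functions. Thus $\mu_0=0$ in (T) and $\mu_0=\Lambda_d(r)$ in (K). Put
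$$
 y_k:=\sqrt{\mu_k+\rho^2},\qquad
 w_k:=\Bigl(\int_{B_r}\varphi_{y_k}^2\dd\sigma\Bigr)^{-1},\qquad
 e_k:=\sqrt{w_k}\,\varphi_{y_k}\mathbf 1_{B_r}.
$$
The $e_k$ form an orthonormal basis of the zonal functions in $L^2(B_r)$. For fixed $r$, Sturm--Liouville theory gives $y_k\asymp k$, and $w_k=e_k(0)^2$ grows at most polynomially. Define measures on $[0,\infty)$ by
$$
 m_r:=r^d\sum_nN_n\delta_{rx_n},\qquad m_r^B:=r^d\sum_kw_k\delta_{ry_k}.
$$

\begin{lemma}[Quadrature]\label{lem:quad}
Both $m_r$ and $m_r^B$ give mass at most $C(1+s)^{d-1}$ to each interval $[s,s+1]$, $s\ge0$. For every $H\in\E_c$,
\begin{equation}\label{eq:quad}
 L(H)=\sum_{k\ge0}w_kH(y_k),
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
\emph{Step 1: Schwartz functions.} Let $D$ and $D_B$ be the operator $(-\Delta+\rho^2)^{1/2}$ on the sphere and on the cap. Let $f\ge0$ be smooth, zonal, and supported in $B_\delta$, with $\int f\dd\sigma=1$. By finite propagation speed, $\cos(tD)f$ and $\cos(tD_B)f$ agree for $|t|\le r-\delta$. Their difference solves the wave equation inside $B_r$, so it vanishes at the pole for $|t|<2r-\delta$.

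Let $H$ be an even Schwartz function of type less than $2r$. Integration against its Fourier transform gives, for small $\delta$,
$$
 \sum_nN_nH(x_n)\wh f(x_n)=\sum_kw_kH(y_k)\wh f(y_k).
$$
As $\delta\to0$, $\wh f$ tends to $1$ boundedly on $\R$, by \eqref{eq:mehler}. This proves \eqref{eq:quad} for such $H$.

\smallskip\noindent\emph{Step 2: The mass bounds.} The bound for $m_r$ follows from $N_n\le Cx_n^{d-1}$. Fix an even Schwartz function $F\ge0$ of type at most $1$ with $F\ge1$ on $[-1,1]$. By Step~1, $F(\cdot-s)+F(\cdot+s)$ has the same integral against $m_r^B$ as against $m_r$. This gives the bound for $m_r^B$.

\smallskip\noindent\emph{Step 3: Approximation.} By Step~2 and \eqref{eq:sampling}, both sides of \eqref{eq:quad} converge absolutely and are continuous in $\|h\|_{(d-1)}$. The Schwartz functions $h((1-\eps)s)F(\eps s)/F(0)$ have type at most $2-\eps$ and tend to $h$ in this norm.
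\end{proof}

\section{An explicit solution in dimension two}

Here $d=2$ and $c=\pi/2$, so that $x_n=n+\frac12$ and $N_n=2x_n$. We derive linear relations among the coefficients of any $\psi\in\Psi_2^{\pi/2}$, combine them into bounds, and exhibit the cases of equality.

\subsection{Relations among the coefficients}
For $m\in\{0,2\}$ and $j\ge0$, put
$$
 u_j^{(m)}:=\frac{\Gamma(j+\frac m2+\frac14)\Gamma(j+\frac m2+\frac12)}{j!\,\Gamma(j+\frac34)},
 \qquad
 v_j^{(m)}:=\frac{\Gamma(j+\frac m2+\frac34)\Gamma(j+\frac m2+\frac12)}{j!\,\Gamma(j+\frac54)}.
$$
With $\xi:=x_m/4$ and $\eta:=x_{m+1}/4=\xi+\frac14$, define
$$
 \Theta_m(x):=\Gamma(\xi+\tfrac x4)\Gamma(\xi-\tfrac x4)\Gamma(\eta+\tfrac x4)\Gamma(\eta-\tfrac x4).
$$
This function is even and has no zeros. Its poles are simple and lie at $\pm x_{4j+m}$ and $\pm x_{4j+m+1}$, $j\ge0$. The reflection formula gives
\begin{equation}\label{eq:Theta}
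 \Theta_m(4Y)=\frac{\pi^2U(Y)}{\sin\pi(\xi-Y)\sin\pi(\eta-Y)},
 \qquad
 U(Y):=\frac{\Gamma(\xi+Y)\Gamma(\eta+Y)}{\Gamma(1-\xi+Y)\Gamma(1-\eta+Y)}.
\end{equation}
By Stirling's formula, $U(Y)\sim Y^{m-1}$ as $|Y|\to\infty$ with $\Rea Y\ge0$. Also $U(\xi+j)=u_j^{(m)}$ and $U(\eta+j)=v_j^{(m)}$.

\begin{lemma}\label{lem:relations}
Let $H\in\E_{\pi/2}$ and $a_n=N_nH(x_n)$. Then
\begin{equation}\label{eq:halves}
 \sum_{j\ge0}(a_{4j}+a_{4j+1})=\sum_{j\ge0}(a_{4j+2}+a_{4j+3})=\frac12\sum_{n\ge0}a_n.
\end{equation}
If $m=0$, or if $m=2$ and $\lambda H\in\E_{\pi/2}$, then
\begin{equation}\label{eq:residues}
 \sum_{j\ge0}u_j^{(m)}a_{4j+m}=\sum_{j\ge0}v_j^{(m)}a_{4j+m+1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(x):=2xH(x)$ is odd, integrable, and of type at most $\pi/2$. Its Fourier transform vanishes on $\frac\pi2\Z$. Hence $\sum_{j\in\Z}f(x+4j)=0$ for all real $x$. Taking $x=\frac12$ and $x=\frac32$ gives $\sum a_{4j}=\sum a_{4j+3}$ and $\sum a_{4j+1}=\sum a_{4j+2}$. These imply \eqref{eq:halves}.

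Under the stated assumptions $x^mf$ is integrable, so $f(x)=o(|x|^{-m}e^{\pi|\Ima x|/2})$ by (E1). On the circles $|x|=4j+m+3$, formula \eqref{eq:Theta} and evenness give $\Theta_m(x)=O(|x|^{m-1}e^{-\pi|\Ima x|/2})$. The integrals of $f\Theta_m$ over these circles therefore tend to zero.

Since $f\Theta_m$ is odd, its residues at opposite points are equal. By \eqref{eq:Theta}, the residue of $\Theta_m$ is $-4\pi\sqrt2\,u_j^{(m)}$ at $x_{4j+m}$ and $4\pi\sqrt2\,v_j^{(m)}$ at $x_{4j+m+1}$. The residue theorem yields \eqref{eq:residues}.
\end{proof}

\subsection{The two constants}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
Let $\psi\in\Psi_2^{\pi/2}$ have coefficients $a_n$. We omit the superscript $(m)$.

\smallskip\noindent\emph{Step 1: The integral.} Take $m=0$. The sequence $v_j$ decreases, and $u_0/v_0=\gamma$ because $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$. By Lemma~\ref{lem:relations},
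\begin{equation}\label{eq:Tbound}
 \frac12\ge a_0+\sum_j\frac{v_j}{v_0}a_{4j+1}
 =a_0+\sum_j\frac{u_j}{v_0}a_{4j}\ge(1+\gamma)a_0.
\end{equation}

\smallskip\noindent\emph{Step 2: The curvature.} Assume $-\psi''(0)<\infty$ and take $m=2$. Now $u_0/v_0=\gamma/3$. Put $b:=6/(u_0+v_0)$ and
$$
 t:=6+bu_0=12-bv_0=6+\frac{6\gamma}{3+\gamma}.
$$
We claim that $\lambda_{4j+2}+bu_j\ge t$ and $\lambda_{4j+3}-bv_j\ge t$ for all $j$. Both are equalities at $j=0$, and the first is clear for $j\ge1$ because $t<12$. For the second,
$$
 \frac{v_{j+1}}{v_j}=\frac{(j+\frac74)(j+\frac32)}{(j+1)(j+\frac54)}\le\frac{(j+2)^2}{(j+1)^2},
$$
so $t+bv_j\le t+(12-t)(j+1)^2\le12(j+1)^2\le\lambda_{4j+3}$.

Apply \eqref{eq:halves} to both $\lambda H$ and $H$, and use \eqref{eq:residues}. This gives
\begin{equation}\label{eq:Kbound}
 -\psi''(0)=\sum_j\bigl[(\lambda_{4j+2}+bu_j)a_{4j+2}+(\lambda_{4j+3}-bv_j)a_{4j+3}\bigr]\ge\frac t2.
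\end{equation}

\smallskip\noindent\emph{Step 3: Equality.} Let $H$ be the multiple of
$$
 \frac1{(\lambda-\lambda_m)(\lambda-\lambda_{m+1})\Theta_m(x)}
$$
with $H(x_0)=1$. It is entire of type $\pi/2$ and is $O(|x|^{-3-m})$ on $\R$. Its zeros are simple and lie at $\pm x_{4k+m}$ and $\pm x_{4k+m+1}$, $k\ge1$. Thus $H(x_n)\ge0$ for all $n$.

By Lemma~\ref{lem:PW}, a multiple of $H$ defines a member of $\Psi_2^{\pi/2}$, whose curvature is finite if $m=2$. The vanishing coefficients give equality in \eqref{eq:Tbound} for $m=0$ and in \eqref{eq:Kbound} for $m=2$.
\end{proof}

\section{The construction in every dimension}

Subsection~\ref{sub:mismatch} shows that, apart from the exceptional case, some eigenvalue of the cap lies in a gap of the spectrum of the sphere. Subsection~\ref{sub:filter} turns that eigenvalue into a better competitor. Subsection~\ref{sub:product} determines the form of the extremal functions.

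\subsection{The two spectra}\label{sub:mismatch}

\begin{lemma}\label{lem:mismatch}
Let $d\ge2$ and $0<r<\pi/2$. Every $\mu_k$ with $k\ge1$ belongs to $\{\lambda_n:n\ge0\}$ if and only if the boundary condition is Dirichlet, $d=3$, and $\pi/r$ is an integer.
\end{lemma}

\begin{proof}
Suppose that $y_k\in\rho+\Z$ for all $k\ge1$. Put $\kappa:=\rho+1$ in the Neumann case and $\kappa:=\rho$ in the Dirichlet case. By \eqref{eq:mehler}, the Gegenbauer polynomial $C^\kappa_{y_k-\kappa}$ vanishes at $\cos r$. The first two terms of Darboux's expansion \cite[Section~8.21]{Szego} give, for $y-\kappa\in\Z$ and $y\to\infty$,
$$
 C^\kappa_{y-\kappa}(\cos r)=A(y)\Bigl[\cos\Bigl(yr-\frac{\kappa\pi}2+\frac\theta y\Bigr)+O(y^{-2})\Bigr],
 \qquad\theta:=\frac{\kappa(\kappa-1)}2\cot r,
$$
with $A(y)>0$. Hence
\begin{equation}\label{eq:phase}
 y_kr-\frac{(\kappa+1)\pi}2+\frac\theta{y_k}+O(y_k^{-2})\in\pi\Z.
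\end{equation}
Since $y_k=O(k)$, some positive integer $q$ occurs infinitely often as $y_{k+1}-y_k$. Subtracting consecutive instances of \eqref{eq:phase} gives $qr\in\pi\Z$. Therefore $y_kr$ takes only finitely many values modulo $\pi$.

The term $\theta/y_k+O(y_k^{-2})$ in \eqref{eq:phase} then also takes finitely many values modulo $\pi$. It tends to zero, so it vanishes for large $k$. This forces $\theta=0$, that is, $\kappa=1$.

We are therefore in the Dirichlet case with $d=3$. There $\varphi_x(t)=\sin(xt)/(x\sin t)$ and $y_k=(k+1)\pi/r$. These numbers are integers for all $k\ge1$ exactly when $\pi/r$ is an integer.
\end{proof}

\subsection{A polynomial in the Laplacian}\label{sub:filter}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Outside the exceptional case, Lemma~\ref{lem:mismatch} provides $k\ge1$ and $l\ge0$ with $\lambda_l<\mu_k<\lambda_{l+1}$. Put
$$
 Q(\lambda):=(\lambda-\lambda_l)(\lambda-\lambda_{l+1}).
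$$
Then $Q(\lambda_n)\ge0$ for all $n$, whereas $Q(\mu_k)<0$.

At $t=r$, each eigenfunction has one Cauchy datum equal to zero and the other nonzero. We can thus choose $\tau\ne0$ so that $v:=e_0-\tau e_k$ satisfies $v(r)=v'(r)=0$. Then $-\Delta v=\mu_0e_0-\tau\mu_ke_k$ on the whole sphere, with no boundary term. Define
$$
 \psi:=Q(-\Delta)(v*v)=g_l*g_{l+1},\qquad
 g_i:=(\mu_0-\lambda_i)e_0-\tau(\mu_k-\lambda_i)e_k.
$$
This function is continuous and vanishes on $[c,\pi]$. Its coefficients $a_n=N_nQ(\lambda_n)\wh v(x_n)^2$ are nonnegative and summable. They are not all zero, since $v$ is not a finite sum of spherical harmonics. Hence $\psi/\psi(0)\in\Psi_d^c$, and orthonormality gives
$$
 0<\psi(0)=Q(\mu_0)+\tau^2Q(\mu_k).
$$

In the Neumann case $\int v\dd\sigma=\sigma(B_r)^{1/2}$, so
$$
 T_d(c)\ge\frac{Q(0)\,\sigma(B_r)}{Q(0)+\tau^2Q(\mu_k)}>\sigma(B_r).
$$
In the Dirichlet case $g_l,g_{l+1}\in H^1(\Sph^d)$, and
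$$
 \sum_n\lambda_na_n=\int\nabla g_l\cdot\nabla g_{l+1}\dd\sigma=\mu_0Q(\mu_0)+\tau^2\mu_kQ(\mu_k).
$$
Consequently
$$
 dK_d(c)\le\mu_0+\frac{\tau^2(\mu_k-\mu_0)Q(\mu_k)}{\psi(0)}<\mu_0.
$$

In the exceptional case every $y_k$ is one of the $x_n$. Let $H$ correspond to a member of $\Psi_3^c$ with finite curvature. Lemma~\ref{lem:quad} gives
$$
 L\bigl((\lambda-\mu_0)H\bigr)=\sum_kw_k(\mu_k-\mu_0)H(y_k)\ge0.
$$
Together with \eqref{eq:cap}, this proves $3K_3(c)=\mu_0=q^2-1$.
\end{proof}

\subsection{The extremal functions}\label{sub:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
\emph{Step 1: The products are admissible.} Let $\mathbf n\in\mathcal S_c$. Each pair of factors of $\Omega_{\mathbf n}$ is nonnegative at every $\lambda_n$. Moreover $|\Omega_{\mathbf n}(\lambda)|\le\prod_k(1+|\lambda|/n_k^2)^2$. Since $n_k/k\to2\pi/c$, comparison with the product for $\sinh$ shows that $\Omega_{\mathbf n}$ has type at most $c$.

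If the series converge, Lemma~\ref{lem:PW} and \eqref{eq:objectives} show that $\mathbf n$ gives a member of $\Psi_d^c$ with the displayed value. It remains to find an extremal function of this form.

\smallskip\noindent\emph{Step 2: Existence.} Consider the sequences $a_n\ge0$ with $\sum a_n\le1$ whose series vanishes on $[c,\pi]$. They form a weak-$*$ compact convex subset of $\ell^1$. Indeed, the support condition says that $\sum_na_n\int fR_n\dd\sigma=0$ for all continuous $f$ supported in $[c,\pi]$, and these integrals tend to zero as $n\to\infty$.

The maximizers of $a_0$ on this set have sum one. For (K), a bound on $\sum\lambda_na_n$ prevents loss of mass, and this functional is lower semicontinuous. In either problem, then, the extremal functions form a nonempty compact convex set. By the Krein--Milman theorem it has an extreme point $\psi$. Put $H:=\wh\psi$, regarded in the rest of this proof as a function of $\lambda$.

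\smallskip\noindent\emph{Step 3: The zeros of $H$ are simple and lie at eigenvalues.} Suppose that $z$ is a zero violating this assertion. Put $p:=\lambda-z$ if $z$ is real, and $p:=(\lambda-z)(\lambda-\bar z)$ otherwise. Then $H/p$ is entire, and there is an $M$ with $|H/p|\le MH$ at every $\lambda_n$. This includes the case of a multiple zero at an eigenvalue, where both sides vanish.

For small $\eps>0$, the functions $H\pm\eps H/p$ therefore lie in $\E_c$ and are nonnegative on the spectrum. After normalization they exhibit $\psi$ as a proper convex combination of two members of $\Psi_d^c$. Both are extremal, because the functionals in \eqref{eq:objectives} are affine. Both must thus equal $\psi$. It follows that $H/p$ is a constant multiple of $H$, which is impossible.

\smallskip\noindent\emph{Step 4: The zeros form adjacent pairs.} We first show that $H(0)>0$, which is clear in (T). In (K), suppose that the least $m$ with $a_m>0$ is positive. By Step~3, $H/(\lambda-\lambda_{m-1})$ is positive at $\lambda_{m-1}$ and nonnegative on the spectrum. Passing to this function multiplies the old coefficients by a decreasing factor and adds mass at $\lambda_{m-1}$. This lowers the normalized mean of $\lambda$, a contradiction.

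Infinitely many $a_n$ are positive, since a nonzero polynomial in $\cos t$ cannot vanish on an interval. Between two eigenvalues where $H$ is positive it has an even number of zeros. Thus the zeros fall into disjoint pairs $\lambda_{n_k},\lambda_{n_k+1}$ with $n_k\ge1$.

The order of $H$ in $\lambda$ is at most $1/2$, so Hadamard's theorem gives $H=H(0)\Omega_{\mathbf n}$. The product is infinite, because $\E_c$ contains no nonzero polynomial.

\smallskip\noindent\emph{Step 5: Their density.} Suppose that $H$ has type less than $c$. The entire function
$$
 \int_\lambda^\infty\Bigl(\frac{\sin(\eps\sqrt t)}{\sqrt t}\Bigr)^4\dd t
$$
has type $4\eps$, and it is positive and strictly decreasing on $[0,\infty)$. For small $\eps$, multiplying $H$ by it strictly improves the value in either problem. Hence the type is exactly $c$, and (E3) gives $n_k/k\to2\pi/c$.
\end{proof}

\section{Small supports}

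We prove Theorem~\ref{thm:small} for both problems at once. The quadrature formula writes the gain over \eqref{eq:cap} as a sum over the eigenvalues of the cap. Linear interpolation bounds each term, and polynomials like $Q$ attain these bounds asymptotically. All limits are taken as $r\to0^+$.

\subsection{Rescaling}
Put $\alpha:=d/2-1$ and $\J_\alpha(s):=\Gamma(\alpha+1)(2/s)^\alpha J_\alpha(s)$. Comparing \eqref{eq:mehler} with Poisson's integral for $J_\alpha$ gives
$$
 \varphi_{s/r}(rt)=\J_\alpha(st)+O(r^2),
$$
uniformly for $0\le t\le1$ and bounded complex $s$. We use this also in dimension $d+2$. The zeros of $\J_\alpha$ and $\J_{\alpha+1}$ are simple, so for fixed $k\ge1$,
\begin{equation}\label{eq:nodes}
 s_k:=ry_k=z_k+O(r^2),\qquad
 \eps_k:=\langle y_k-\rho\rangle=\langle z_k/r-\rho\rangle+O(r).
\end{equation}
Likewise $s_0:=ry_0\to z_0$. The weights $W_k:=r^dw_k$ converge to a common positive multiple of $\bigl(\int_0^1\J_\alpha(z_kt)^2t^{d-1}\dd t\bigr)^{-1}$. By Lommel's formula \cite[Section~10.22]{DLMF}, this integral equals $\frac12\bigl(\J_\alpha(z_k)^2+\J_\alpha'(z_k)^2\bigr)$ when $z_k>0$. It equals $1/d$ when $z_k=0$.

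Let $b_r(s)$ be the multiple of $\wh{e_0}(s/r)$ with $b_r(s_0)=1$. Green's formula shows that it is proportional to $\varphi^{(d+2)}_{s/r}(r)$ in (T), and to $\varphi_{s/r}(r)/(s^2-s_0^2)$ in (K). It vanishes at $\pm s_k$ for $k\ge1$. It converges locally uniformly to
$$
 b(s):=\J_{\alpha+1}(s)\ \text{ in (T)},\qquad
 b(s):=\frac{2z_0\J_\alpha(s)}{\J_\alpha'(z_0)(s^2-z_0^2)}\ \text{ in (K)}.
$$

Let $H\in\E_c$ be nonnegative on the spectrum, with $\lambda H\in\E_c$ in (K), and put $h(s):=H(s/r)$. We use the following normalizations and notation:
$$
\begin{array}{lllll}
 \text{(T):}&h(s_0)=1,&\omega_k:=W_k/W_0,&p:=d-1,&\ell(s):=1;\\[2pt]
 \text{(K):}&\int h\dd m_r=W_0,&\omega_k:=(s_k^2-s_0^2)W_k/W_0,&p:=d+1,&\ell(s):=1+s^2.
\end{array}
$$
By Lemma~\ref{lem:quad}, the minimum $E_r$ of $\sum_{k\ge1}\omega_kh(s_k)$ over these functions is
\begin{equation}\label{eq:Er}
 E_r=\frac{\sigma(B_r)}{T_d(c)}-1\ \text{ in (T)},\qquad
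 E_r=r^2\bigl(dK_d(c)-\mu_0\bigr)\ \text{ in (K)}.
\end{equation}
In particular $E_r\le0$. The measure $\sum_{k\ge1}\omega_k\delta_{s_k}$ gives mass at most $C(1+s)^p$ to $[s,s+1]$. Finally, the limits of the $W_k$ and the identity $s\J_{\alpha+1}'=d(\J_\alpha-\J_{\alpha+1})$ give
\begin{equation}\label{eq:beta}
 \omega_k\,b'(z_k)^2\longrightarrow\beta_k,\qquad k\ge1,
\end{equation}
with $\beta_k$ as in \eqref{eq:zk}.

\subsection{Convergence of extremal functions}
Let $h_r$ be any minimizer. Each $s_k$ lies between the points $s_k^-:=r(\lfloor y_k-\rho\rfloor+\rho)$ and $s_k^+:=s_k^-+r$, where $h_r\ge0$. The error formula for linear interpolation gives $t_k\in[s_k^-,s_k^+]$ such that
\begin{equation}\label{eq:interp}
 h_r(s_k)\ge-\tfrac12r^2\eps_kh_r''(t_k).
\end{equation}

\begin{lemma}\label{lem:convergence}
We have $\|h_r-b^2\|_{(p)}\to0$, and $h_r\to b^2$ locally uniformly in the complex plane.
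\end{lemma}

\begin{proof}
\emph{Step 1: A uniform bound.} Put $\kappa:=2/(d-1)!$. Then $r^{d-1}P(s/r)=\kappa s^{d-1}+O(r(1+s)^{d-1})$ for $s\ge0$. Let $g$ be even, of type at most $2$, with $\|g\|_{(d-1)}<\infty$. Comparing a Riemann sum with its integral by means of \eqref{eq:sampling} gives
\begin{equation}\label{eq:riemann}
 \Bigl|\int|g|\dd m_r-\kappa\int_0^\infty|g(s)|s^{d-1}\dd s\Bigr|\le Cr\|g\|_{(d-1)}.
\end{equation}
Also $\sup_\R|g|\le C\|g\|_{(d-1)}$. A short fixed interval about zero therefore carries at most half of this norm, and $\|g\|_{(d-1)}\le C\int_0^\infty|g|s^{d-1}\dd s$. For small $r$ we conclude that $\|g\|_{(d-1)}\le C\int|g|\dd m_r$.

The normalizations and Lemma~\ref{lem:quad} give
\begin{equation}\label{eq:mass}
 \int\ell h_r\dd m_r=W_0\bigl(\ell(s_0)+E_r\bigr).
\end{equation}
Taking $g=\ell h_r$ and using $E_r\le0$, we obtain $\|h_r\|_{(p)}\le C$.

\smallskip\noindent\emph{Step 2: The local limit.} By \eqref{eq:interp} and \eqref{eq:sampling}, the negative terms of $E_r=\sum_{k\ge1}\omega_kh_r(s_k)$ add up to $O(r^2)$. Since $E_r\le0$, it follows that $\sum_{k\ge1}\omega_k|h_r(s_k)|=O(r^2)$. Hence $E_r\to0$, and $h_r(s_k)\to0$ for each $k\ge1$. Also $h_r(s_0)\to1$; in (K) this follows from $\sum_{k\ge0}W_kh_r(s_k)=W_0$.

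The bound $|h_r(s)|\le Ce^{2|\Ima s|}$ makes the family normal. Any limit $h$ is even, nonnegative on $\R$, and of type at most $2$, with $\|h\|_{(p)}<\infty$ and $h(z_0)=1$. It vanishes at $\pm z_k$ for $k\ge1$, necessarily to order at least two. Thus $h/b^2$ is entire.

On circles passing midway between the $z_k$, the asymptotic formula for Bessel functions gives $|b(s)|^2\ge C^{-1}|s|^{-p-2}e^{2|\Ima s|}$. By (E1) applied to $s^ph$, we have $h/b^2=o(|s|^2)$ on these circles. Being even, the quotient is constant. Therefore $h=b^2$.

\smallskip\noindent\emph{Step 3: No mass escapes.} By \eqref{eq:riemann} and \eqref{eq:mass},
$$
 \kappa\int_0^\infty\ell|h_r|s^{d-1}\dd s\longrightarrow\ell(z_0)\lim W_0.
$$
Now apply \eqref{eq:riemann} and Lemma~\ref{lem:quad} to the fixed function $\ell b^2$:
$$
 \kappa\int_0^\infty\ell b^2s^{d-1}\dd s=\lim\sum_{k\ge0}W_k\ell(s_k)b(s_k)^2=\ell(z_0)\lim W_0.
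$$
The limit may be taken termwise, because \eqref{eq:sampling} makes the tails uniformly small. The two masses agree, and Scheff\'e's lemma gives convergence in norm.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply \eqref{eq:sampling} to $h_r-b^2$, and also to $b^2$ in order to control the tails. With Lemma~\ref{lem:convergence} and \eqref{eq:beta}, this gives
$$
 \sum_{k\ge1}\bigl|\tfrac12\omega_kh_r''(t_k)-\beta_k\bigr|\longrightarrow0.
$$
Summing \eqref{eq:interp} with the weights $\omega_k$, we find
\begin{equation}\label{eq:lower}
 E_r\ge-r^2\sum_{k\ge1}\beta_k\eps_k+o(r^2).
\end{equation}

For the opposite inequality, fix $M$ and consider
$$
 h(s):=b_r(s)^2\prod_{k=1}^M\frac{\bigl(s^2-(s_k^-)^2\bigr)\bigl(s^2-(s_k^+)^2\bigr)}{(s^2-s_k^2)^2}.
$$
This is the square of an entire function times a polynomial that is nonnegative at every $rx_n$. It has the same type and summability as $b_r^2$. We have $h(s_0)\to1$ and $h(s_k)=0$ for $k>M$, while
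$$
 h(s_k)=-r^2\eps_k\bigl(b'(z_k)^2+o(1)\bigr),\qquad1\le k\le M.
$$
By Lemma~\ref{lem:quad}, normalizing $h$ multiplies it by $1+o(1)$. Hence $E_r\le-r^2\sum_{k\le M}\beta_k\eps_k+o(r^2)$. Since $\sum\beta_k<\infty$ and $M$ is arbitrary, equality holds in \eqref{eq:lower}. The two expansions now follow from \eqref{eq:nodes} and \eqref{eq:Er}.

Finally, let $h_r$ come from a minimizing sequence $\mathbf n$. The nonnegative defects in \eqref{eq:interp} have weighted sum $o(r^2)$. For fixed $k$ this gives $h_r(s_k)=-r^2\bigl(\eps_kb'(z_k)^2+o(1)\bigr)$, which is negative for small $r$ if $\langle z_k/r-\rho\rangle\ge\delta$.

The product $\Omega_{\mathbf n}$ is negative only on the intervals $(\lambda_{n_i},\lambda_{n_i+1})$. Thus $n_i=\lfloor y_k-\rho\rfloor=\lfloor z_k/r-\rho\rfloor$ for some $i$. By Hurwitz's theorem, the $k$th pair of positive zeros of $h_r$ is the one that tends to $z_k$. Hence $i=k$.
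\end{proof}

\section{Consequences}

Theorem~\ref{thm:small} shows that the caps are correct to leading order, and that the next term oscillates.

\subsection{The size of the gain}

\begin{corollary}\label{cor:size}
For every $d\ge2$,
$$
 \limsup_{c\to0^+}\frac1{c^2}\Bigl(\frac{T_d(c)}{\sigma(B_{c/2})}-1\Bigr)\le\frac d{16(d+2)},
 \qquad
 \limsup_{c\to0^+}\Bigl(\frac{\Lambda_d(c/2)}d-K_d(c)\Bigr)\le\frac14.
$$
In particular, $K_d(c)=4j_{d/2-1,1}^2/(dc^2)+O(1)$.
\end{corollary}

\begin{proof}
We have $0\le\langle u\rangle\le1/4$, so it suffices to compute $\sum\beta_k$. In (T), Rayleigh's sum $\sum_kj_{d/2,k}^{-2}=1/(2d+4)$ gives $\sum\beta_k=d/(d+2)$.

In (K), the product expansion of $b$ gives $b'(z_0)=\sum_{k\ge1}2z_0/(z_0^2-z_k^2)$. Bessel's equation gives $b'(z_0)=-d/(2z_0)$. Hence $\sum\beta_k=d$. The last assertion follows from $s_0=z_0+O(r^2)$, which holds in (K) as in \eqref{eq:nodes}.
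\end{proof}

\subsection{Oscillation of the second term}

\begin{corollary}\label{cor:oscillation}
Neither of the two quantities whose upper limits are bounded in Corollary~\ref{cor:size} converges as $c\to0^+$.
\end{corollary}

\begin{proof}
We have $\langle u\rangle=\frac16-\pi^{-2}\sum_{l\ge1}l^{-2}\cos(2\pi lu)$. Thus $G_{\mathrm T}$ and $G_{\mathrm K}$ are absolutely convergent trigonometric series in $1/c$. The least positive frequency arises only from $k=l=1$, and its coefficient is nonzero. Both are therefore nonconstant almost periodic functions of $1/c$, and such a function has no limit at infinity.
\end{proof}

\end{document}
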